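# Supersymmetric Berry Connections for Non-Commuting Masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find necessary and sufficient conditions for a $U(N)$ Berry connection to be supersymmetric when its parameters lie in a non-abelian $\mathcal N=4$ vector multiplet, for any compact connected group $G$. We then solve these conditions around the origin: restriction to commuting masses is a bijection onto the Weyl-invariant solutions of the abelian monopole equations. Explicit solutions are given for every simple $G$ and every representation. For $SU(2)$ the BPS monopole has a unique extension to non-commuting masses. We obtain its Higgs fields in elliptic functions and locate the wall on which they diverge.

## I. Introduction

When the parameters $X$ of a quantum system are carried slowly around a loop, its $N$ degenerate ground states return rotated by the holonomy

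$$U=P\exp\Big(i\oint A\Big) \tag{1}$$

of the Berry connection $A$ [1]. Supersymmetry imposes differential equations on $A$. With four supercharges, chiral multiplet parameters give the $tt^*$ equations [2]. Sonner and Tong showed that abelian vector multiplets give a generalisation of the Bogomolny equations [3]. Both systems are reductions of the equations for a hyperholomorphic connection [4,5]. Later work has related these monopoles to the Nahm construction [6] and to spectral data and quantum cohomology [7]. In all of this work the background multiplets are abelian, so the masses commute.

Tallarita [8] posed the problem for parameters valued in a non-abelian Lie algebra. He proposed a set of sufficient constraints and, for $SU(2)$, interpreted one of them as a monopole over $su(2)$. The general solution, and the case of other groups, were left open.

In this paper we address both questions. In section II we note that the transformations of [8] do not close, replace them by the off-shell vector multiplet, and derive the complete constraints. In section III we prove that a solution regular at the origin is equivalent to its restriction to commuting masses. We deduce that, for semisimple $G$, there is no globally smooth monopole with bounded Higgs fields. We then construct solutions for every simple $G$, and work out the extension of the BPS monopole of the $\mathbb{CP}^1$ model [9].

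Our tool is the twistor transform of Ward and Hitchin [10], extended to higher dimensions in [11]. The new step is to combine it with the invariant theory of the Lie algebra.

## II. The Non-Abelian Multiplet and its Berry Connection

Let $G$ be compact and connected, with Lie algebra $\mathfrak g$ and orthonormal basis $T_a$. The multiplet consists of a gauge field $u$, three scalars $X^i$, a complex spinor $\lambda$ and an auxiliary field $D$, all valued in $\mathfrak g$. For a coupling $g\neq0$, set

$$\nabla=\partial_t+g[u,\cdot\,],\qquad \beta^i=\tfrac12\epsilon_{ijk}[X^j,X^k].$$

The transformations are

$$\begin{aligned}
\delta u&=i\bar\lambda\epsilon+\text{c.c.}, & \delta\lambda&=(\nabla X^i+ig\beta^i)\sigma^i\epsilon+iD\epsilon,\\
\delta X^i&=i\bar\lambda\sigma^i\epsilon+\text{c.c.}, & \delta D&=-\nabla\bar\lambda\,\epsilon+g[X^i,\bar\lambda]\sigma^i\epsilon+\text{c.c.}
\end{aligned}\tag{2}$$

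This is the standard reduction of the four-dimensional $\mathcal N=1$ multiplet (see, for example, [12]). It closes off shell on time translations and gauge transformations.

The multiplet of [8] has scalars $\phi_0,\phi_i$, and its $\delta\lambda$ contains a term $c\,([\phi_0,\phi_k]+\beta^k)\sigma^k\epsilon$ with $c\ne0$ and $\beta$ built from $\phi_i$. Take constant fields with $\phi_0=0$. The commutator $[\delta_{\bar\epsilon},\delta_\epsilon]$ then shifts $\phi_0$ by $(\bar c-c)\beta^k\bar\epsilon\sigma^k\epsilon$. It also changes $\phi_i\cdot\phi_i$ by a non-zero multiple of $(c+\bar c)\,\phi_1\cdot[\phi_2,\phi_3]\,\bar\epsilon\epsilon$. A gauge transformation does neither, so that algebra does not close for non-abelian $G$. We therefore use (2).

We keep the power counting of [8]: $[X]=0$, $[\lambda]=\frac12$ and $[\partial_t]=[D]=[g]=1$. The field $u$ enters linearly, as it does in $\nabla$. The general Hermitian Lagrangian of dimension one is

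$$L=A_{ia}\dot X^{ia}+gM_au^a-H_aD^a+\bar\lambda^aK_{ab}\lambda^b+(C_{ab}\lambda^a\lambda^b+\text{h.c.})+gV. \tag{3}$$

The coefficients are smooth $N\times N$ matrix functions on an open subset of $\mathfrak g\otimes\mathbb R^3$. The coefficients $K$ and $C$ carry arbitrary spinor structure. Following [3,13], $L$ is supersymmetric if

$$\delta L=\dot\Theta+i[L,\Theta] \tag{4}$$

for some $\Theta$.

We write $\mathcal D_{ia}=\partial_{ia}+iA_{ia}$ and $[\mathcal D_{ia},\mathcal D_{jb}]=iF_{ia,jb}$. For $\xi\in\mathfrak g$ we put $H_\xi=\xi^aH_a$ and $M_\xi=\xi^aM_a$. We use the vector fields $v_\xi=[\xi,X^i]^a\partial_{ia}$ and $\beta=\beta^{ia}\partial_{ia}$.

### A. Scalar-Valued Case

For $N=1$, condition (4) asks that $L$ vary by a total derivative. For abelian $G$ this case is treated in [12,14]. The simplest non-abelian example is the reduced Chern–Simons term,

$$A=\tfrac12(X^1\!\cdot dX^2-X^2\!\cdot dX^1),\quad H_a=X^{3a},\quad M_a=-\beta^{3a},\quad K_{ab}=\delta_{ab}\sigma^3, \tag{5}$$

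with $C=V=0$. It satisfies the conditions of the next subsection because $F_{1a,2b}=\delta_{ab}$, $M_\xi=A(v_\xi)$ and $X^i\cdot\beta^j\propto\delta^{ij}$.

### B. Matrix-Valued Case

**Theorem 1.** *The Lagrangian (3) is supersymmetric if and only if $C=0$, $K_{ab}=\sigma^i\mathcal D_{ia}H_b+[H_a,H_b]$, the matrix $V$ is covariantly constant and commutes with every $H_a$, and*

$$\mathcal D_{ia}H_b=\mathcal D_{ib}H_a,\qquad F_{ia,jb}=\epsilon_{ijk}\mathcal D_{ka}H_b+i\delta_{ij}[H_a,H_b], \tag{6}$$

$$\mathcal D_{ia}M_\xi=F(\partial_{ia},v_\xi),\qquad \mathcal D_{v_\xi}H_a-i[M_\xi,H_a]+H_{[\xi,T_a]}=0, \tag{7}$$

$$\mathcal D_{ja}Z^i=0,\qquad\text{where }Z^i=M_{X^i}+H_{\beta^i}. \tag{8}$$

Equations (6) are those of [3], now on $\mathfrak g\otimes\mathbb R^3$. Equations (7) say that $A$ and $H$ are preserved by

$$\mathcal L_\xi=\mathcal D_{v_\xi}-iM_\xi.$$

Condition (8) is independent of these. For instance, it fails when $A=H=0$ and $M$ is a constant non-trivial representation.

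*Proof.* By Hermiticity it suffices to keep the terms in $\epsilon$. The terms containing $\dot\lambda$ and $\dot{\bar\lambda}$ force $\Theta=A_{ia}\delta X^{ia}+\theta$, with $\theta=H_a\bar\lambda^a\epsilon$. Put $L'=L-A_{ia}\dot X^{ia}$. Then (4) becomes

$$F_{ia,jb}\,\delta X^{ia}\dot X^{jb}+\delta'L'-\mathcal D_t\theta-i[L',\theta]=0. \tag{9}$$

Here $\mathcal D_t=\partial_t+i[A_{ia}\dot X^{ia},\cdot\,]$, and $\delta'$ varies the coefficient matrices by $\delta X^{ia}\mathcal D_{ia}$. We collect the independent terms.

*Terms in $D$ and $\dot X$.* The term $D\lambda\epsilon$ gives $C=0$, and the term $D\bar\lambda\epsilon$ gives the stated $K$. The term $\dot X\bar\lambda\epsilon$ gives

$$K_{ab}\sigma^j=\mathcal D_{jb}H_a-i\sigma^iF_{ia,jb}. \tag{10}$$

The components of (10) along $1$ and $\sigma^k$ are the two equations (6).

*Cubic terms.* Define $\Lambda_a=\sigma^i\mathcal D_{ia}+H_a$. Let $\Pi=\frac12(1+\sigma^i\otimes\sigma^i)$ be the exchange operator on $\mathbb C^2\otimes\mathbb C^2$. Expanding in Pauli matrices shows that (6) is equivalent to

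$$[\Lambda_a\otimes1,\,1\otimes\Lambda_b]=2(K_{ab}\otimes1)(1-\Pi). \tag{11}$$

Any operator annihilating the symmetric tensors has the form of the right side for some $K$. So (6) holds precisely when, for each commuting spinor $\varepsilon$, the operators $(\Lambda_a\varepsilon)_\alpha$ all commute.

After removing a Grassmann factor from $\epsilon$, the cubic terms of (9) are proportional to

$$\bar\lambda^{c\alpha}\bar\lambda^{a\gamma}\,\big[(\Lambda_c\varepsilon)_\alpha,(K_{ab})_\gamma{}^{\delta}\big]\lambda^b_\delta .$$

Apply (11) to $\varepsilon\otimes\varepsilon'$, with $\varepsilon'$ independent of $\varepsilon$. This shows that $(K_{ab})_\gamma{}^\delta$ is a constant multiple of $[(\Lambda_a\varepsilon)_\gamma,(\Lambda_b\varepsilon')_\rho]$, with $\rho\ne\delta$. The two factors $\bar\lambda$ antisymmetrise $(c\alpha)$ and $(a\gamma)$. The cubic terms therefore vanish by the Jacobi identity.

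*Terms in $u$.* Using (10), the coefficient of $gu^b\bar\lambda^a(\cdots)\epsilon$ is

$$i\sigma^i\big(\mathcal D_{ia}M_b-F(\partial_{ia},v_{T_b})\big)+\mathcal D_{v_{T_b}}H_a-i[M_b,H_a]+H_{[T_b,T_a]}. \tag{12}$$

It vanishes exactly when (7) holds.

*Remaining terms.* Again using (10), the coefficient of $g\bar\lambda^a(\cdots)\epsilon$ is

$$i\big(M_a+\mathcal D_\beta H_a+[H_a,V]\big)+\sigma^i\big(F(\partial_{ia},\beta)+H_{[T_a,X^i]}+i\mathcal D_{ia}V\big). \tag{13}$$

The anti-Hermitian parts of the two brackets give the conditions on $V$. The Hermitian parts give

$$M_a+\mathcal D_\beta H_a=0,\qquad F(\partial_{ia},\beta)+H_{[T_a,X^i]}=0. \tag{14}$$

Finally we differentiate $Z^i$. We have $v_{X^i}=\epsilon_{ikl}\beta^{lc}\partial_{kc}$, so (6) and (7) give

$$\begin{aligned}
\mathcal D_{ja}M_{X^i}&=\delta_{ij}(M_a+\mathcal D_\beta H_a)-\beta^{jc}\mathcal D_{ia}H_c+i\epsilon_{ijk}[H_a,H_{\beta^k}],\\
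\mathcal D_{ja}H_{\beta^i}&=\beta^{ic}\mathcal D_{ja}H_c+\epsilon_{ijk}H_{[T_a,X^k]}.
\end{aligned}$$

Adding these and using (6) once more,

$$\mathcal D_{ja}Z^i=\delta_{ij}(M_a+\mathcal D_\beta H_a)+\epsilon_{ijk}\big(F(\partial_{ka},\beta)+H_{[T_a,X^k]}\big). \tag{15}$$

Hence (14) is equivalent to (8). ∎

The potential $V$ plays no further role, and we set it to zero.

## III. General Solution of the Constraints

Take $\varepsilon=(1,\zeta)^T$, $\tilde\varepsilon=(-\zeta,1)$ and $n^i=\tilde\varepsilon\sigma^i\varepsilon$. With $z=X^1+iX^2$ and $x=X^3$, define

$$X(\zeta)=n^iX^i=z-2\zeta x-\zeta^2\bar z\ \in\ \mathfrak g_{\mathbb C}. \tag{16}$$

By (11), equations (6) are the integrability conditions of $\Lambda_a\varepsilon\,\psi=0$. Suppressing the index $a$, this linear system reads

$$(\mathcal D_x+H+2\zeta\mathcal D_z)\psi=0,\qquad \big(2\mathcal D_{\bar z}+\zeta(H-\mathcal D_x)\big)\psi=0. \tag{17}$$

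The vector fields in (17) span the kernel of $X\mapsto X(\zeta)$.

For a matrix function of $\zeta$, write $\psi^*(\zeta)=\psi(-1/\bar\zeta)^\dagger$. Taking adjoints in (17) shows that if $\psi$ is an invertible solution, then so is $(\psi^*)^{-1}$.

We need one more identity. Since $\tilde\varepsilon\sigma^l\sigma^k\varepsilon=i\epsilon_{lki}n^i$,

$$i\mathcal L_{X(\zeta)}=n^iZ^i-\beta^{la}\,\tilde\varepsilon\sigma^l\Lambda_a\varepsilon . \tag{18}$$

So $Z^i=0$ wherever (17) has invertible solutions, for an open set of $\zeta$, that are annihilated by every $\mathcal L_\xi$.

Let $\mathfrak t$ be a Cartan subalgebra and $W$ the Weyl group. Let $p=(p_1,\dots,p_r)$ be basic invariant polynomials on $\mathfrak g$, of degrees $d_j$. Chevalley's theorem [15] says that restriction identifies the $G$-invariant polynomials on $\mathfrak g_{\mathbb C}$ with the $W$-invariant polynomials on $\mathfrak t_{\mathbb C}$, and that $p$ identifies $\mathfrak t_{\mathbb C}/W$ with $\mathbb C^r$.

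The same holds for holomorphic functions near $0$, and for entire functions, with parameters allowed. Injectivity follows from the Taylor series. Conversely, a $W$-invariant function is a continuous function of $p$ that is holomorphic off the discriminant, and hence holomorphic.

### A. Reduction to Commuting Masses

Let $\hat\Gamma(p,\zeta)$ be holomorphic, with values in $GL(N,\mathbb C)$. Suppose that the loops $\Gamma_X(\zeta)=\hat\Gamma(p(X(\zeta)),\zeta)$, $|\zeta|=1$, satisfy $\Gamma_X^*=\Gamma_X$. Let $\Omega$ be the set of $X$ for which

$$\Gamma_X=\psi^*\psi, \tag{19}$$

with $\psi$ holomorphic and invertible on $|\zeta|\le1$. Write $\psi_0=\psi|_{\zeta=0}$.

**Proposition 2.** *The set $\Omega$ is open, and on it*

$$H_a+iA_{x^a}=-(\partial_{x^a}\psi_0)\psi_0^{-1},\qquad iA_{\bar z^a}=-(\partial_{\bar z^a}\psi_0)\psi_0^{-1} \tag{20}$$

*define a solution of (6)–(8). If $\psi_0$ is chosen positive, then $A$ and $H$ are $G$-invariant and $M_\xi=A(v_\xi)$.*

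*Proof.* We use Birkhoff's theorem [16]. Consider loops $\Gamma_-h\Gamma_+$, where $h$ is constant, $\Gamma_+$ and $\Gamma_-$ are holomorphic and invertible inside and outside the circle respectively, and $\Gamma_+(0)=\Gamma_-(\infty)=1$. These loops form an open set, on which the three factors are unique and depend analytically on the loop.

Uniqueness and $\Gamma_X^*=\Gamma_X$ give $\Gamma_-=\Gamma_+^*$ and $h=h^\dagger$. Thus $\Omega$ is the open set where such a factorisation exists with $h>0$. We may take $\psi=h^{1/2}\Gamma_+$, which is $G$-invariant. Any other choice differs by a unitary gauge transformation.

Let $y$ be one of the vector fields in (17). Since $y\Gamma_X=0$,

$$(y\psi)\psi^{-1}=-(\psi^*)^{-1}y\psi^*.$$

The left side is holomorphic inside the circle. The right side is holomorphic outside, with at most a simple pole at infinity. Both are therefore linear in $\zeta$. Evaluating at $0$ and $\infty$, where $\psi^*(\infty)=\psi_0^\dagger$, gives (17) with the Hermitian fields (20).

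The operators (17) are conjugate by $\psi$ to constant vector fields, so they commute and (6) holds. With $M_\xi=A(v_\xi)$ we have $\mathcal L_\xi=v_\xi$. Invariance then gives (7), and (18) gives $Z^i=0$. ∎

In this gauge

$$H_a=-\tfrac12\,h^{-1/2}(\partial_{x^a}h)\,h^{-1/2}, \tag{21}$$

and $h$ depends on $X$ only through the polynomials $p_j(X(\zeta))$.

Our main result is that this construction is complete around the origin. We restrict a solution to $\mathfrak t\otimes\mathbb R^3$ by keeping the components with $a$ along $\mathfrak t$. The restriction solves the abelian equations of [3].

**Theorem 3.** *Let $\mathcal U\subset\mathfrak g\otimes\mathbb R^3$ be open, $G$-invariant and star-shaped about $0$. Work in radial gauge, $X^{ia}A_{ia}=0$.*

*(a) The fields solve (6)–(8) on $\mathcal U$ if and only if $(A,H)$ is a $G$-invariant solution of (6) and $M_\xi=A(v_\xi)$.*

*(b) Such a solution is determined by its restriction to $\mathfrak t\otimes\mathbb R^3$. Near $0$ it is gauge equivalent to one given by Proposition 2.*

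*(c) Every $W$-invariant solution of (6) near $0$ in $\mathfrak t\otimes\mathbb R^3$ is, near $0$, such a restriction. If it is smooth on all of $\mathfrak t\otimes\mathbb R^3$, then $\mathcal U$ can be chosen to contain every commuting triple.*

*Proof.* First, solutions of (6) are analytic. They lift to hyperholomorphic, and hence Yang–Mills, connections on $\mathfrak g\otimes\mathbb R^4$ [4,5]. So $(A,H)$ obeys the Yang–Mills–Higgs equations. These are elliptic in local Coulomb gauges, and their solutions are analytic there [17]. Parallel transport along rays preserves analyticity, so the fields are analytic in radial gauge.

Suppose that (6)–(8) hold, and write $\mathcal L_\xi=v_\xi-i\mu_\xi$. By (7), $\mathcal L_\xi$ commutes with $X^{ia}\mathcal D_{ia}=X^{ia}\partial_{ia}$. Hence $\mu_\xi$ is constant along rays, and equals $M_\xi(0)$. This vanishes by (14), because $\beta(0)=0$. So $M_\xi=A(v_\xi)$. Equations (7) now say that $A$ and $H$ are $G$-invariant, since $G$ is connected.

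Next take any invariant solution of (6). Continue it holomorphically near $0$, treating $z,\bar z,x$ as independent. The slice $x=\bar z=0$ is complementary to the directions in (17). For $|\zeta|<2$ and small $X$, the Frobenius theorem gives a unique solution $\psi$ equal to $1$ on this slice. It is invertible, and it is $G$-invariant by uniqueness. Equation (18) gives $Z^i=0$ near $0$, and so on all of $\mathcal U$ by analyticity. This proves (a).

Both $\psi$ and $(\psi^*)^{-1}$ solve (17). Hence $\Gamma=\psi^*\psi$ is a function $\Gamma(\eta,\zeta)$ of $\eta=X(\zeta)$ and $\zeta$ alone. It is holomorphic for small $\eta$ and $\frac12<|\zeta|<2$. It is $G$-invariant, and it satisfies

$$\Gamma(0,\zeta)=1,\qquad \Gamma(\eta,\zeta)=\Gamma(-\bar\eta/\bar\zeta^2,-1/\bar\zeta)^\dagger. \tag{22}$$

By Chevalley's theorem $\Gamma=\hat\Gamma(p(\eta),\zeta)$, so the solution comes from Proposition 2.

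For $X\in\mathfrak t_{\mathbb C}\otimes\mathbb C^3$, we obtain $\psi$ by integrating (17) inside that subspace. This uses only the restricted fields. The restriction therefore determines $\Gamma$ on $\mathfrak t_{\mathbb C}$, and hence on $\mathfrak g_{\mathbb C}$. So it determines $\psi$ up to a unitary gauge transformation equal to $1$ at the origin. Radial gauge forces this transformation to be trivial. Analyticity then proves (b).

For (c), apply the same construction to a $W$-invariant solution on $\mathfrak t\otimes\mathbb R^3$. It gives a $W$-invariant $\Gamma$, which extends to $\mathfrak g_{\mathbb C}$ as $\hat\Gamma(p(\eta),\zeta)$. The two sides of the reality condition (22) are invariant, holomorphic and equal on $\mathfrak t_{\mathbb C}$, so they are equal on $\mathfrak g_{\mathbb C}$. Since $\Gamma(0,\zeta)=1$, the set $\Omega$ contains $0$.

Proposition 2 now gives an invariant solution whose restriction is gauge equivalent to the given one. Passing to radial gauge preserves invariance. The two restrictions then differ by a constant unitary matrix, which we remove.

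Finally, let the abelian solution be smooth on all of $\mathfrak t\otimes\mathbb R^3$. The map $(X,\zeta)\mapsto(X(\zeta),\zeta)$ onto $\mathfrak t_{\mathbb C}\times\mathbb C$ has affine fibres. By the Hitchin–Ward correspondence [10,11], the solutions of (17) that are holomorphic in $\zeta$ are the sections of a holomorphic bundle $E$ over $\mathfrak t_{\mathbb C}\times\mathbb C$.

The group $W$ acts on $E$. The stabiliser of $(\eta,\zeta)$ fixes the point of the affine fibre nearest the origin. Evaluating sections at that point shows that the stabiliser acts trivially on $E_{(\eta,\zeta)}$. Averaging therefore gives invariant local frames, and $E$ descends to $(\mathfrak t_{\mathbb C}/W)\times\mathbb C=\mathbb C^{r+1}$.

Every holomorphic vector bundle on $\mathbb C^{r+1}$ is trivial [18]. So there is a global invertible $W$-invariant $\psi$, and $\psi^*\psi$ defines $\hat\Gamma$ on $\mathbb C^r\times\mathbb C^*$. The corresponding $\Omega$ contains the cone $G\cdot(\mathfrak t\otimes\mathbb R^3)$, which is the set of all commuting triples. Take $\mathcal U=\{X:[0,1]X\subset\Omega\}$ and argue as before. ∎

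The extension cannot in general remain bounded.

**Corollary 4.** *Let $G$ be semisimple. A solution of (6)–(8) that is smooth on all of $\mathfrak g\otimes\mathbb R^3$, with $H=o(|X|)$ at infinity, has $H=0$ and $F=0$.*

Example (5) shows that the growth condition is sharp.

*Proof.* Let $P(X)$ be the list of polynomials $p_j(X(\zeta))$. It lies in a real vector space $\mathcal B$. Choose a neighbourhood $\mathcal B_0$ of $0$, stable under $P_j\mapsto t^{d_j}P_j$ for $0\le t\le1$, on which (19) can be solved. The set $P^{-1}(\mathcal B_0)$ is star-shaped, so by Theorem 3 the solution is given there by Proposition 2. By (21),

$$H_\xi=\Phi_{P(X)}(\ell_X\xi),\qquad \ell_X\xi=\big(dp_j(X(\zeta))\,\xi\big)_j,$$

where $\Phi_P$ is a linear map depending only on $P$.

Let $Y^i$ be standard generators of a principal $su(2)$, so that every $Y(\zeta)$ is regular nilpotent. By [19], $\ker dp(Y(\zeta))=[Y(\zeta),\mathfrak g_{\mathbb C}]$ and $\sum_j(2d_j-1)=\dim\mathfrak g$. Thus $\ker\ell_Y$ is an $sl_2$-submodule with no lowest weight vector, and is zero. By the dimension count, $\ell_Y$ is an isomorphism onto the lists of polynomials of degrees at most $2d_j-2$. Multiplying these by quadratics in $\zeta$ shows that $P$ is a submersion at $Y$, where $P=0$.

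For any $P_0\in\mathcal B_0$ we can therefore choose $Y_t\to Y$, as $t\to\infty$, with $P(tY_t)=P_0$. Since all $d_j\ge2$, we have $\|\ell_{tY_t}^{-1}\|=O(1/t)$. Hence

$$\Phi_{P_0}=H(tY_t)\circ\ell_{tY_t}^{-1}\longrightarrow0 .$$

So $H$ vanishes near the origin, and therefore everywhere. Equations (6) then give $F=0$. ∎

### B. A Solution for Every Simple Group

Let $G$ be simple, and let $R$ be any non-trivial unitary representation of $\mathfrak g$. Let $\varrho$ be the principal $SL(2,\mathbb C)$ acting on $R$. We write $\tau_i$ for its Pauli matrices, and $e_\pm=e_\mp^\dagger$ for the images of $\tau_\pm=\frac12(\tau_1\pm i\tau_2)$.

Kostant [19] showed that $p$ maps the slice $e_++\ker\operatorname{ad}e_-$ isomorphically onto $\mathbb C^r$. Let $\kappa(\zeta)$ be the point of this slice with the same invariants as $iX(\zeta)$. For $s>0$ define

$$\Gamma_X=\gamma\,\exp(s\kappa/\zeta),\qquad \gamma=\varrho\begin{pmatrix}0&-1/\zeta\\ \zeta&0\end{pmatrix}. \tag{23}$$

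We check the reality condition. The element $\kappa^*$ lies in $e_-+\ker\operatorname{ad}e_+$ and has the invariants of $-iX(\zeta)/\zeta^2$. Since $\gamma^{-1}e_-\gamma=-e_+/\zeta^2$, the element $-\zeta^2\gamma^{-1}\kappa^*\gamma$ lies in the slice and has the invariants of $\kappa$. So it equals $\kappa$. Together with $\gamma^*=\gamma$, this gives $\Gamma_X^*=\Gamma_X$.

At $X=0$, equation (19) is solved by

$$\psi=\varrho\big(\nu\,s^{-\tau_3/2}\big),\qquad \nu=\begin{pmatrix}1&0\\ \zeta&1\end{pmatrix}.$$

Thus $\Omega$ contains the origin, and (23) defines a supersymmetric connection of rank $\dim R$.

To second order in $X$, only the quadratic invariant enters $\kappa$. To this order (23) is the image under $\varrho$ of the $SU(2)$ case below. It follows that $H_a=c\,s^2X^{ia}\varrho(\tau_i)+O(X^2)$ with $c\neq0$. The curvature at the origin therefore spans the principal $su(2)$.

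### C. The Case $G=SU(2)$

Take $T_a=-i\tau_a/2$ and $R=\mathbb C^2$. Then

$$\kappa=\begin{pmatrix}0&1\\ w/4&0\end{pmatrix},\qquad w=n^in^jS^{ij},\qquad S^{ij}=X^i\cdot X^j .$$

By $G$ and a rotation, any triple can be brought to the diagonal form $X^i=x_iT_i$ (no sum). For $x_1^2\le x_2^2\le x_3^2$, put $m^2=x_3^2-x_1^2$ and $k^2=(x_3^2-x_2^2)/m^2$, and define

$$f_1=m\frac{\operatorname{cn}}{\operatorname{sn}},\qquad f_2=m\frac{\operatorname{dn}}{\operatorname{sn}},\qquad f_3=\frac{m}{\operatorname{sn}}, \tag{24}$$

with argument $ms$ and modulus $k$. For other orderings the labels are permuted.

These functions are the Euler top solution of Nahm's equations [20]. They satisfy $\partial_sf_1=-f_2f_3$ and its cyclic permutations, and $f_i^2-f_j^2=x_i^2-x_j^2$. Their first pole with $s>0$ is at

$$s_*(X)=2\mathbf K(k)/m,$$

where $\mathbf K$ is the complete elliptic integral. If $m=0$, then $f_i=1/s$ and $s_*=\infty$.

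**Theorem 5.** *The solution (23) is smooth on $\{X:s_*(X)>s\}$. At diagonal points,*

$$H_1=-\frac{\tau_1}{2}\frac{\partial}{\partial x_1}\log(f_2+f_3)\qquad\text{and cyclically}. \tag{25}$$

*It is the unique extension of the BPS monopole to non-commuting masses. The gauge-invariant quantity $\sum_a\operatorname{Tr}H_a^2$ diverges at every point of the wall $s_*(X)=s$.*

*Proof.* Let $f_{ij}$ be the symmetric matrix with eigenvalue $f_j$ on the $j$th eigenvector of $S$. Set $J^i=\frac12f_{ij}\tau_j$. Then $\partial_sJ^1=i[J^2,J^3]$ and cyclically. Moreover $sJ^i=\frac12\tau_i+O(s^2)$ is a power series in $s^2$, with coefficients polynomial in $S$.

As in [21], we write these equations in Lax form. With $J(\zeta)=n^iJ^i$ and $J_+=-J^3-\zeta(J^1-iJ^2)$,

$$\partial_sJ(\zeta)=[J_+,J(\zeta)],\qquad J_+^*+J_+=J(\zeta)/\zeta,\qquad J(\zeta)^2=w/4 .$$

The residue of $J_+$ at $s=0$ is $-\frac12\nu\tau_3\nu^{-1}$. The Frobenius method therefore gives a unique solution of $\partial_s\psi=J_+\psi$ of the form

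$$\psi=\big(\nu+O(s^2)\big)s^{-\tau_3/2},$$

where the bracket is a power series in $s^2$. For $0<s<s_*$ this solution is entire in $\zeta$, smooth in $X$, and has determinant one.

The matrix $\psi^{-1}J(\zeta)\psi$ is independent of $s$. Letting $s\to0$ and using $J(\zeta)=\nu\tau_+\nu^{-1}/s+O(s)$, we find that its diagonal entries vanish and its upper right entry is $1$. Its square is $w/4$, so it equals $\kappa$. Hence

$$\partial_s(\psi^*\psi)=\psi^*\psi\,\kappa/\zeta .$$

Since $\nu^*\nu=\begin{pmatrix}0&-1/\zeta\\ \zeta&1\end{pmatrix}$, we also have $\psi^*\psi\to\gamma$ as $s\to0$. So $\psi^*\psi$ is the loop (23), and $X\in\Omega$ whenever $s<s_*$.

At a diagonal point, $\partial_s\psi_0=-\frac12f_3\tau_3\psi_0$. Because $\partial_s\log(f_1+f_2)=-f_3$, the solution is

$$\psi_0=\big(\tfrac12(f_1+f_2)\big)^{\tau_3/2}.$$

Equation (20) now gives the formula for $H_3$.

The other two formulas follow from rotational covariance, which we now check. We have $J_+=-J^i(o\sigma^i\varepsilon)/(o\varepsilon)$ with $o=(1,0)$. Rotating the axes and the $\tau_j$ together changes the row vector $o$, and this alters $o/(o\varepsilon)$ by a multiple of $\tilde\varepsilon$. So $J_+$ becomes $J_++cJ(\zeta)$ for a scalar $c(\zeta)$.

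The matrix $\psi e^{cs\kappa}$ solves the new equation. It again has the form $(\nu'+O(s^2))s^{-\tau_3/2}$, with $\nu'$ independent of $X$. It is therefore the rotated $\psi$, up to an $X$-independent diagonal factor on the right. Right factors depending only on $w$ and $\zeta$ preserve (17), so the rotated construction gives the same $A$ and $H$.

On commuting triples we may take $x_1=x_2=0$ and $x_3=r$. Then $k=1$, $s_*=\infty$ and $f_1=f_2=r/\sinh sr$, so

$$H_3=\frac{\tau_3}{2}\Big(s\coth sr-\frac1r\Big). \tag{26}$$

The restriction is a spherically symmetric solution of the Bogomolny equations with this Higgs field, so it is the BPS monopole. The region $s_*>s$ is star-shaped, since $s_*$ is homogeneous of degree $-1$. Uniqueness now follows from Theorem 3.

At the wall, use the ordering of (24). There $k<1$, and $f_2+f_3$, $f_2-f_1$ and $f_3-f_1$ have simple poles. Also $f_1+f_j=(x_j^2-x_1^2)/(f_j-f_1)$ for $j=2,3$, with non-zero numerators. Each logarithm in (25) is thus $\pm\log(s_*-s)$ plus a smooth function, and

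$$H_a=\pm\frac{\tau_a}{2}\,\frac{\partial s_*/\partial x_a}{s_*-s}+O(1)\qquad\text{(no sum)}.$$

By homogeneity $\sum_ax_a\,\partial s_*/\partial x_a=-s_*\ne0$, so at least one residue is non-zero. ∎

On the wall the Nahm data have irreducible poles at both ends of the interval $(0,s)$. The wall thus consists of the triples whose spectral curve is that of a charge-two monopole [20,21].

The curvature component that [8] interprets as a monopole over $su(2)$ corresponds to the term $i\delta_{ij}[H_a,H_b]$ in (6). For our solution it is given explicitly by (25). It vanishes on commuting triples and is non-zero at generic points.

## IV. Discussion

We have determined all first-order Berry Lagrangians for a non-abelian $\mathcal N=4$ vector multiplet that are regular at the origin. They correspond exactly to the Weyl-invariant solutions of the abelian equations. In particular, the connection found in [9] for the $\mathbb{CP}^1$ model fixes the first-order coupling of that model to a full $SU(2)$ multiplet, and (25) gives the resulting Higgs fields. Formula (23) supplies solutions for all other simple groups.

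The results have two limits. First, Theorem 1 holds on any open set, but Theorem 3 requires regularity at the origin. We have not classified solutions with Dirac singularities there. Second, we have used the power counting of [8], in which $g[X^i,X^j]$ counts as one time derivative. In a microscopic model, higher-order terms will matter far from commuting masses. Corollary 4 and the wall of Theorem 5 are exact statements about the first-order Lagrangian. Whether the wall has a counterpart in the spectrum of the $\mathbb{CP}^1$ model remains open.
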